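\documentclass[a4paper]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb, hyperref, bbm}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\kk}{\mathbbm{k}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Presenting singular blocks of restricted $\ssl_3$]{A short proof
of the presentation of singular blocks of restricted $\ssl_3$}
\author{Claude}
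\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give an elementary proof of Towers' presentation of the basic
  algebra of a non-semisimple singular block of restricted $\ssl_3$.
  The relations are read off from weights, and a dimension count shows
  that there are no others.  The same count shows that the block and its
  Verma modules are Koszul.  The proof works in every positive
  characteristic.
\end{abstract}

\maketitle

Let $u$ be the restricted enveloping algebra of $\ssl_3(k)$, where $k$
is algebraically closed of characteristic $p$.  For $p>3$, Towers
\cite[Theorem 5.1]{Towers} described the non-semisimple singular blocks
of $u$ up to Morita equivalence.  Their basic algebra is given by a
quiver with three vertices and twelve arrows, and by quadratic relations
which are generated under $G=SL_3(k)$ by five explicit elements.  It is
the quadratic dual of the Ext-algebra of the simple modules.

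Towers' proof, the only one we know of, starts from Riche's theorem
\cite{Riche} that the block has a Koszul grading.  That theorem rests on
localization in positive characteristic and on Lusztig's character
formula.  The proof also uses the submodule lattices of the Verma modules
found by Irving \cite{Irving} and Xi \cite{Xi}.  It puts gradings on the
Verma modules and establishes a graded reciprocity law in order to count
the relations.  Hardesty \cite{Hardesty} later calculated extensions
between simples and Loewy series in an analogous block for $SL_n$.

The proof given here needs neither Riche's theorem nor the submodule
lattices, and no Koszul grading on $u$ or its modules appears in it.  It
uses only the general facts from \cite{Jantzen} listed in Section
\ref{notation}.  In Section \ref{proj} we obtain the projectives from the
Steinberg module, which gives the weights of the basic algebra $\Gamma$
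and shows that $\dim\Gamma=48$.  In Section \ref{arrows} Weyl group
symmetry determines the quiver.  In Section \ref{pres} we observe that
the five relations are the components of one equation $v^2=0$, and that
the algebra $\Lambda$ they define maps onto $\Gamma$.  Two right exact
sequences give $\dim\Lambda\leq 48$, and Theorem \ref{main} follows.
Equality forces these sequences to be short exact, and in Section
\ref{koszul} we deduce Koszulity and the statement about the Ext-algebra.
There is no restriction on $p$.

Three ideas are taken from \cite{Towers}.  These are to use the action of
$G$, to settle the last relation inside a Verma module, and to consider
the exact sequences of \cite[\S 7]{Towers}.  There the sequences are an
application of the presentation, whereas here they are used to prove it.

\section{Notation and standard results}\label{notation}

\subsection{Weights}
Let $p$ be any prime.  Write $G_1$ for the first Frobenius kernel of $G$,
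so that $G_1$-modules are $u$-modules.  Let $T$ be the diagonal torus,
$W$ the Weyl group, $X$ the weight lattice and $\Phi$ the root system.
In the basis of fundamental weights, the natural module has weights
\[ \ep_1=(1,0),\qquad \ep_2=(-1,1),\qquad \ep_3=(0,-1). \]
Put $\rho=\ep_1-\ep_3=(1,1)$ and $\sigma=(p-1)\rho$, and let
$\ep_I=\sum_{i\in I}\ep_i$ for $I\subseteq\{1,2,3\}$.  The dot action
$w\cdot\alpha=w(\alpha+\rho)-\rho$ satisfies
\begin{equation}\label{dot}
  w\cdot(\sigma-\eta)\equiv\sigma-w\eta \pmod{p\ZZ\Phi}.
\end{equation}
Characters lie in the group ring $\ZZ[X]$, with basis $\ee^\eta$, and
$\chi(\alpha)$ is the Weyl character of $\alpha\in X$.

\subsection{Modules}
Modules for $G$, $G_1T$ and $u$ are finite-dimensional.  For $\alpha\in
X$ let $Z(\alpha)$ be the (baby) Verma module for $G_1T$ of highest
weight $\alpha$, let $L(\alpha)$ be its simple top, and let $P(\alpha)$
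be its projective cover.  Tensoring with the character $p\xi$ replaces
$\alpha$ by $\alpha+p\xi$ in all three.  Restriction from $G_1T$ to $u$
preserves simplicity, radicals, socles and projective covers.  If
$\alpha$ is restricted then $L(\alpha)$ is a $G$-module, and these
modules give each simple $u$-module once.  We use the following facts
from \cite[Part II]{Jantzen}, all valid for every $p$.

\begin{itemize}
  \item[(A)] (Chapter 9.)  The lowest weight of $Z(\alpha)$ is
    $\alpha-2\sigma$, with multiplicity one.  The socle of $Z(\alpha)$
    is simple and contains this weight space.
  \item[(B)] (Chapters 3, 9, 10.)  The Steinberg module $\St=L(\sigma)$
    is a Weyl module and is projective for $G_1T$.  We have $\ch
    Z(\sigma+\eta)=\ee^\eta\ch\St$.
  \item[(C)] (Reciprocity, 11.4.)  $P(\alpha)$ has a filtration by Verma
    modules in which $Z(\beta)$ occurs $[Z(\beta):L(\alpha)]$ times.
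  \item[(D)] (Brauer's formula, 5.8.)  If $\sum c_\eta\ee^\eta$ is
    $W$-invariant then its product with $\chi(\alpha)$ is $\sum
    c_\eta\chi(\alpha+\eta)$.
  \item[(E)] (Linkage, Chapters 6, 7, 9.)  A $G$-module is a direct sum
    of submodules, one for each dot orbit of $W\ltimes p\ZZ\Phi$, whose
    composition factors have their highest weights in that orbit.  The
    simple characters occurring in $\chi(\alpha)$ belong to the orbit of
    $\alpha$.  Simple $u$-modules in the same block have highest weights
    which are dot conjugate under $W$ modulo $pX$.
\end{itemize}

We also need the usual highest weight bound on extensions; compare
\cite[Lemma 5.5]{Hardesty}.

\begin{lem}\label{extbound}
  For all $\alpha,\beta\in X$,
  \[ \dim\Ext^1_{G_1T}(L(\alpha),L(\beta))\leq
     [\rad Z(\alpha):L(\beta)]+[\rad Z(\beta):L(\alpha)]. \]
\end{lem}

\begin{proof}
  Contravariant duality fixes the simple modules, so both sides are
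  symmetric in $\alpha$ and $\beta$ and we may assume
  $\beta\not>\alpha$.  In an extension of $L(\alpha)$ by $L(\beta)$ the
  positive root vectors then kill every vector of weight $\alpha$, so
  $Z(\alpha)\to L(\alpha)$ lifts to the extension.  Hence the connecting
  map from $\Hom_{G_1T}(\rad Z(\alpha),L(\beta))$ to the Ext group is
  onto.
\end{proof}

\subsection{The singular blocks}
Fix $0\leq a\leq p-2$, let $b=a+1$, and put
\[ \nu_1=b\ep_1,\qquad \nu_2=p\ep_1+b\ep_2,\qquad
   \nu_3=p\ep_1+p\ep_2+b\ep_3. \]
These weights are restricted, as are the weights
$\lambda_r=\sigma-\nu_r$:
\[ \lambda_1=(p-2-a,p-1),\qquad \lambda_2=(a,p-2-a),\qquad
   \lambda_3=(p-1,a). \]
In \cite{Towers} the latter are called $\gamma,\lambda,\mu$.  By
(\ref{dot}) they form a dot orbit of $W$ on $X/pX$.  Every singular orbit
contains a weight with first coordinate $p-1$, so all singular orbits
arise in this way except that of $\sigma$, whose block is semisimple.  By
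(E) the $L(\lambda_r)$ are the simple modules of a sum of blocks, and
table (\ref{gammatable}) below shows that this is a single block.

\section{Projective modules and Verma modules}\label{proj}

\subsection{The projectives}
The construction in the next proof goes back to Humphreys and Verma
\cite{HV} and Ballard \cite{Ballard}.

\begin{prop}\label{lift}
  $P(\lambda_r)$ extends to a $G$-module with quotient $L(\lambda_r)$.
  Its Verma factors are the $Z(\sigma-\eta)$ for $\eta\in W\nu_r$, each
  occurring once.
\end{prop}

\begin{proof}
  Let $Q$ be the $G$-summand of $\St\otimes L(\nu_r)^*$ belonging to the
  orbit of $\lambda_r$.  It is projective for $G_1T$.  By (D), (E) and
  (\ref{dot}), its character is the sum of the $\chi(\sigma-\eta)$ over
  the weights $\eta$ of $L(\nu_r)$ lying in $W\nu_r+p\ZZ\Phi$, counted
  with multiplicity.  Write such a weight as $\sum c_i\ep_i$, where the
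  $c_i$ are integers with sum $b+(r-1)p$.  Modulo $p$ they are $b,0,0$
  in some order, and $0\leq c_i\leq p$ because $\eta$ is in the convex
  hull of $W\nu_r$.  Thus $\eta\in W\nu_r$, and (D) and (B) give
  \[ \ch Q=\ch\St\sum_{\eta\in W\nu_r}\ee^{-\eta}
          =\sum_{\eta\in W\nu_r}\ch Z(\sigma-\eta). \]

  The highest weight of $L(\nu_r)\otimes L(\lambda_r)$ is $\sigma$, so
  this module receives a nonzero map from the Weyl module $\St$.  By
  adjunction $Q$ maps onto $L(\lambda_r)$, and therefore has
  $P(\lambda_r)$ as a $G_1T$-summand.  This summand and its complement
  have Verma filtrations, so $\ch P(\lambda_r)=\ch\St\sum_{\eta\in
  O}\ee^{-\eta}$ for some nonempty $O\subseteq W\nu_r$.  The $G$-module
  $L(\lambda_r)$ is isomorphic to its twists by the normalizer of $T$,
  hence so is its projective cover.  It follows that $O$ is $W$-stable,
  and so $P(\lambda_r)=Q$.
\end{proof}

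\subsection{Weights of the basic algebra}
Let $P=\bigoplus_rP(\lambda_r)$.  The basic algebra is
$\Gamma=\End_u(P)^{\mathrm{op}}$, and $F=\Hom_u(P,-)$ is an equivalence
from modules in the block to $\Gamma$-modules.  Let $e_r\in\Gamma$ be the
projection onto $P(\lambda_r)$.  By Proposition \ref{lift}, $G$ acts on
$\Gamma$ by algebra automorphisms which fix the $e_r$, and $G_1$ acts
trivially.  If $M$ is a $G_1T$-module then $T$ acts compatibly on $FM$.
The weights of $\Gamma$ and $FM$ lie in $pX$, and \emph{we always divide
them by $p$}.  With this convention, the multiplicity of the weight $\xi$
in $e_sFM$ is $[M:L(\lambda_s+p\xi)]$.

The orbit $W\nu_r$ consists of the weights $\eta=b\ep_i+p\ep_I$ with
$|I|=r-1$ and $i\notin I$.  By (C) and Proposition \ref{lift}, the
multiplicity $[Z(\sigma-\eta):L(\lambda_s+p\xi)]$ is one if $\eta+p\xi\in
W\nu_s$, and zero otherwise.  The three weights $b\ep_i$ are distinct
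modulo $pX$, so $e_sFZ(\sigma-\eta)$ has weights
\[ \ep_{I'}-\ep_I \qquad (|I'|=s-1,\ i\notin I'), \]
each with multiplicity one.  For the modules $Z_r=FZ(\lambda_r)$ this
reads as follows.
\begin{equation}\label{vermatable}
  \begin{array}{c|ccc}
        & Z_1 & Z_2 & Z_3\\ \hline
    e_1 & 0 & -\ep_1 & -\ep_1-\ep_2\\
    e_2 & \ep_2,\ \ep_3 & 0,\ \ep_3-\ep_1 & -\ep_1,\ -\ep_2\\
    e_3 & \ep_2+\ep_3 & \ep_3 & 0
  \end{array}
\end{equation}
Summing over the Verma factors of $P(\lambda_r)$ gives the weights of
$e_s\Gamma e_r=e_sFP(\lambda_r)$.  In the next table $i$ and $j$ run over
distinct indices, and multiplicities greater than one are in brackets.
\begin{equation}\label{gammatable}
  \begin{array}{c|ccc}
        & \Gamma e_1 & \Gamma e_2 & \Gamma e_3\\ \hline
    e_1 & 0\ [3] & -\ep_i\ [2] & -\ep_i-\ep_j\\
    e_2 & \ep_i\ [2] & 0\ [6],\ \ep_i-\ep_j & -\ep_i\ [2]\\
    e_3 & \ep_i+\ep_j & \ep_i\ [2] & 0\ [3]
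  \end{array}
\end{equation}
In particular $\dim\Gamma=48$.

\section{$G$-module structure of the arrows}\label{arrows}

Let $J=\rad\Gamma$ and let $N$ be the Frobenius twist of the natural
$G$-module.  In \cite{Towers} $N$ and $N^*$ are written $L(p,0)$ and
$L(0,p)$; after division by $p$ their weights are the $\ep_i$ and the
$-\ep_i$.  The extension groups described by the next lemma are known
\cite{Yehia, Towers, Hardesty}, but they are quickly recovered from
(\ref{vermatable}).

\begin{lem}\label{quiver}
  The $G$-module $e_s(J/J^2)e_r$ is isomorphic to $N$ if $s=r+1$, to
  $N^*$ if $s=r-1$, and is zero otherwise.  The quotient map $e_sJe_r\to
  e_s(J/J^2)e_r$ has a $G$-equivariant section.
\end{lem}

\begin{proof}
  The multiplicity of $\xi$ in $e_s(J/J^2)e_r$ is the dimension of
  $\Ext^1_{G_1T}(L(\lambda_r),L(\lambda_s+p\xi))$.  By Lemma
  \ref{extbound} it is at most the multiplicity of $\xi$ in $e_s\rad
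  Z_r$ plus that of $-\xi$ in $e_r\rad Z_s$.  So the weights of
  $e_s(J/J^2)e_r$ have multiplicity one and are among the following.
  \[ \begin{array}{c|ccc}
        & r=1 & r=2 & r=3\\ \hline
    s=1 & \text{none} & -\ep_1,\ -\ep_2,\ -\ep_3
        & -\ep_1-\ep_2,\ -\ep_2-\ep_3\\
    s=2 & \ep_1,\ \ep_2,\ \ep_3 & \pm(\ep_1-\ep_3)
        & -\ep_1,\ -\ep_2,\ -\ep_3\\
    s=3 & \ep_1+\ep_2,\ \ep_2+\ep_3 & \ep_1,\ \ep_2,\ \ep_3
        & \text{none}
  \end{array} \]
  The weights of a $G$-module form a union of $W$-orbits.  The entries
  with $|r-s|\neq1$ contain no complete orbit, so these modules are
  zero.  Each remaining entry is one orbit, so the module is either zero
  or as claimed.  If it were zero, the quiver of $\Gamma$ would have no
  path from $r$ to $s$, whereas $e_s\Gamma e_r\neq0$.

  For the section, lift a highest weight vector of $e_s(J/J^2)e_r$ to a
  weight vector of $e_sJe_r$.  By (\ref{gammatable}) its weight is the
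  highest in $e_sJe_r$, so it generates a quotient of the corresponding
  Weyl module for $G/G_1$.  That Weyl module is the simple module $N$ or
  $N^*$.
\end{proof}

\section{Presentation of the basic algebra}\label{pres}

\subsection{The relations}
Let $\kk=ke_1\oplus ke_2\oplus ke_3$, and let $V$ be the $\kk$-bimodule
with $G$-action whose nonzero components are
\[ e_2Ve_1=e_3Ve_2=N,\qquad e_1Ve_2=e_2Ve_3=N^*. \]
We embed $N$ diagonally in $e_2Ve_1\oplus e_3Ve_2$, and $N^*$ diagonally
in the other two components.  Let $x_1,x_2,x_3$ be the standard basis of
$N$ and $y_1,y_2,y_3$ the dual basis, and call these six elements of $V$
the \textbf{letters}.  Thus $x_i$ has weight $\ep_i$, $y_i$ has weight
$-\ep_i$, and
\[ x_ie_r=e_{r+1}x_i,\qquad y_ie_r=e_{r-1}y_i, \]
where $e_0=e_4=0$.  Put $v=x_1+y_3$.  In the tensor algebra $T_\kk(V)$,
the nonzero components $e_sv^2e_r$ of $v^2$ are
\begin{equation}\label{five}
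  y_3x_1e_1,\qquad x_1^2e_1,\qquad x_1y_3e_3,\qquad y_3^2e_3,\qquad
  (x_1y_3+y_3x_1)e_2.
\end{equation}

\begin{defn}
  Let $R\subseteq V\otimes_\kk V$ be the $G$-submodule generated by the
  elements (\ref{five}), and let $\Lambda=T_\kk(V)/(R)$, graded with $V$
  in degree one.
\end{defn}

In the notation of \cite{Towers} we have $v_{p,0}=x_1e_1$,
$w_{p,0}=x_1e_2$, $v_{0,p}=y_3e_2$ and $w_{0,p}=y_3e_3$, and (\ref{five})
is exactly the list in \cite[Theorem 5.1]{Towers}.

\begin{lem}\label{onto}
  There is a $G$-equivariant surjection of algebras $\Lambda\to\Gamma$.
\end{lem}

\begin{proof}
  The sections in Lemma \ref{quiver} give a $G$-equivariant surjection
  $\phi:T_\kk(V)\to\Gamma$.  It kills the first four elements of
  (\ref{five}), since their weights $\ep_1-\ep_3$, $2\ep_1$,
  $\ep_1-\ep_3$ and $-2\ep_3$ are absent from the four corners of
  (\ref{gammatable}).

  For the fifth, let $V$ act on $Z_2$ through $\phi$.  The space
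  $e_2Z_2$ is spanned by a generator $m$ of weight $0$ and a vector $m'$
  of weight $\ep_3-\ep_1=-\rho$.  The composition factor
  $L(\lambda_2-p\rho)$ of $Z(\lambda_2)$ corresponding to $m'$ has lowest
  weight $\lambda_2-(p-2)\rho-p\rho=\lambda_2-2\sigma$, so $\soc Z_2=km'$
  by (A).  For $s=1,3$ we therefore have
  \[ e_sZ_2=e_s\rad Z_2=e_sV(km+km')=e_sVm. \]
  Comparing weights in (\ref{vermatable}) shows that $y_1m$ spans
  $e_1Z_2$ and $x_3m$ spans $e_3Z_2$.  Neither vector is in the socle,
  so $V$ sends each of them onto $e_2\rad Z_2=km'$.  Comparing weights
  again gives $x_3y_1m\neq0$ and $y_1x_3m\neq0$.

  Hence $\phi(x_3y_1e_2)$ and $\phi(y_1x_3e_2)$ are nonzero.  Applying a
  representative of $(1\,3)\in W$, so are $\phi(x_1y_3e_2)$ and
  $\phi(y_3x_1e_2)$.  By (\ref{gammatable}) these last two lie in the
  same one-dimensional weight space.  Rescaling $\phi$ on $e_1Ve_2$
  rescales the first and fixes the second, so we can arrange that their
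  sum is zero.
\end{proof}

\subsection{The dimension count}
In $\Lambda$ we have $x_1^2=y_3^2=x_1y_3+y_3x_1=0$.  Since $G$ is
transitive on flags in $N$, it follows that
\[ x^2=y^2=xy+yx=0\qquad\text{for all } x\in N,\ y\in N^*
   \text{ with } y(x)=0. \]
So the letters square to zero, and any two of them anticommute unless
they are $x_i$ and $y_i$ for the same $i$.  Taking $x=x_i+x_j$ and
$y=y_i-y_j$ shows that
\[ z=x_iy_i+y_ix_i \]
does not depend on $i$.  It is central: it commutes with the $e_r$, we
have $zx_i=x_iy_ix_i=x_iz$, and likewise for $y_i$.  (These are Clifford
algebra relations; compare the commutative relations on the same quiver
in \cite{Hara}.)

For a set $U$ of at most two letters, let
\[ C_r(U)=\Lambda e_r\Big/\sum_{t\notin U}\Lambda te_r, \]
the sum being over the remaining letters.  For some $i$, neither $x_i$
nor $y_i$ is in $U$.  So $z$ kills the generator of $C_r(U)$, and hence
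the whole module.  All the letters therefore anticommute on $C_r(U)$,
which is consequently spanned by the square-free monomials in $U$ applied
to the generator.  Thus
\begin{equation}\label{cbound}
  \dim C_r(U)\leq2^{|U|}.
\end{equation}
Write $[1]$ for the shift which raises degrees by one, and put
\[ M=\Lambda/\Lambda v,\qquad
   Y=C_1(x_2,x_3)\oplus C_2(x_3,y_1)\oplus C_3(y_1,y_2). \]

\begin{lem}\label{sequences}
  There are exact sequences of graded $\Lambda$-modules
  \[ M[1]\to\Lambda\to M\to0\qquad\text{and}\qquad Y[1]\to M\to Y\to0. \]
\end{lem}

\begin{proof}
  The first comes from right multiplication by $v$, because $v^2=0$.
  For the second, note that the left ideal $\Lambda v$ is generated by
  \[ e_1v=y_3e_2,\qquad e_2v=x_1e_1+y_3e_3,\qquad e_3v=x_1e_2. \]
  Working modulo this ideal, define $g_r\in e_rM$ by
  \[ g_1=y_2e_2,\qquad g_2=x_1e_1=-y_3e_3,\qquad g_3=x_2e_2. \]
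  Factoring out the $g_r$ from $M$ amounts to factoring out $x_1e_1$,
  $x_1e_2$, $x_2e_2$, $y_2e_2$, $y_3e_2$ and $y_3e_3$ from $\Lambda$, and
  the result is $Y$.  Every $y_i$ kills $g_1$, every $x_i$ kills $g_3$,
  and in $M$ we also have
  \begin{gather*}
    x_1g_1=-y_2x_1e_2=0,\qquad y_3g_3=-x_2y_3e_2=0,\\
    x_1g_2=x_1^2e_1=0,\qquad x_2g_2=y_3x_2e_3=0,\qquad
    y_jg_2=-x_1y_je_1=0\quad(j=2,3).
  \end{gather*}
  So there is a homomorphism $Y[1]\to M$ sending the generator of the
  $r$th summand to $g_r$.
\end{proof}

Lemmas \ref{onto} and \ref{sequences} together with (\ref{cbound}) give
\begin{equation}\label{count}
  48=\dim\Gamma\leq\dim\Lambda\leq2\dim M\leq4\dim Y\leq48.
\end{equation}
The surjection of Lemma \ref{onto} is therefore bijective, which
establishes the presentation.

\begin{thm}\label{main}
  For every prime $p$, the basic algebra of each non-semisimple singular
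  block of $u$ is $G$-equivariantly isomorphic to
  $\Lambda=T_\kk(V)/(R)$, where $R$ is generated as a $G$-module by the
  five elements \textup{(\ref{five})}.
\end{thm}

\section{The basic algebra is Koszul}\label{koszul}

A finite-dimensional graded $\Lambda$-module $A$ is \textbf{Koszul} if
$\Tor_n^\Lambda(\kk,A)$ is concentrated in degree $n$ for all $n$, that
is, if its minimal projective resolution is linear.  The algebra
$\Lambda$ is Koszul if its simple modules $S_r=C_r(\emptyset)$ are.  The
induction below is that of \cite[\S 7]{Towers}; a similar one underlies
the Koszul filtrations of \cite{CTV}.

\begin{lem}\label{halve}
  If $0\to A[1]\to B\to A\to0$ is an exact sequence of graded modules
  and $B$ is Koszul, then $A$ is Koszul.
\end{lem}

\begin{proof}
  Use induction on $n$ and the exact sequence
  \[ \Tor_n^\Lambda(\kk,B)\to\Tor_n^\Lambda(\kk,A)\to
     \Tor_{n-1}^\Lambda(\kk,A)[1], \]
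  whose last term is zero when $n=0$.
\end{proof}

\begin{thm}\label{kos}
  The algebra $\Lambda$ and the Verma modules $Z_1,Z_2,Z_3$ are Koszul.
\end{thm}

\begin{proof}
  Equality holds throughout (\ref{count}).  So both sequences of Lemma
  \ref{sequences} are short exact, and each summand of $Y$ has dimension
  four.  The free module $\Lambda$ is Koszul, hence so are $M$ and then
  $Y$, by Lemma \ref{halve}.  The weights in (\ref{vermatable}) show that
  $Z_r$ is a quotient of the $r$th summand of $Y$, and since $\dim Z_r=4$
  the two are isomorphic.

  Suppose $\dim C_r(U)=2^{|U|}$.  Let $t\in U$, and write $te_r=e_st$.
  The image of $te_r$ in $C_r(U)$ is killed by $t$ and by the letters
  outside $U$.  This gives a sequence
  \[ 0\to C_s(U\setminus\{t\})[1]\to C_r(U)\to
     C_r(U\setminus\{t\})\to0 \]
  which is right exact.  By (\ref{cbound}) it is exact, and its outer
  terms have dimension $2^{|U|-1}$.  Starting from the summands of $Y$ we
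  obtain the following short exact sequences.
  \[ \begin{array}{lc|ll}
    \text{Module} & t & \text{Submodule} & \text{Quotient}\\ \hline
    C_1(x_2,x_3) & x_2 & C_2(x_3)[1] & C_1(x_3)\\
    C_2(x_3,y_1) & y_1 & C_1(x_3)[1] & C_2(x_3)\\
    C_2(x_3,y_1) & x_3 & C_3(y_1)[1] & C_2(y_1)\\
    C_3(y_1,y_2) & y_2 & C_2(y_1)[1] & C_3(y_1)\\ \hline
    C_1(x_3) & x_3 & S_2[1] & S_1\\
    C_2(x_3) & x_3 & S_3[1] & S_2\\
    C_2(y_1) & y_1 & S_1[1] & S_2\\
    C_3(y_1) & y_1 & S_2[1] & S_3
  \end{array} \]
  Lemma \ref{halve} applies to the direct sum of the first four rows, so
  their quotients are Koszul.  It then applies to the direct sum of the
  last four, so the $S_r$ are Koszul.
\end{proof}

We finish with the form in which the presentation is stated in
\cite[Theorem 5.1]{Towers}.

\begin{cor}
  Let $L=\bigoplus_rL(\lambda_r)$.  For every prime $p$ the algebra
  $E=\Ext_u^*(L,L)$ is quadratic, and its quadratic dual is isomorphic to
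  $T_\kk(V)/(R)$.
\end{cor}

\begin{proof}
  Theorem \ref{main} gives $E\cong\Ext^*_\Lambda(\kk,\kk)$.  The
  Ext-algebra of a Koszul algebra is the opposite of its quadratic dual
  \cite[Theorem 2.10.1]{BGS}, so $E\cong(\Lambda^!)^{\mathrm{op}}$ by
  Theorem \ref{kos}.  The anti-automorphism of $T_\kk(V)$ which fixes the
  letters and sends $e_r$ to $e_{4-r}$ commutes with $G$ and permutes the
  components of $v^2$, so it preserves $R$.  Thus
  $\Lambda^{\mathrm{op}}\cong\Lambda$ as graded algebras, whence
  $E\cong\Lambda^!$ and $E^!\cong\Lambda$.
\end{proof}

\end{document}
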